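\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,topsep=4pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
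\newcommand{\rH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tp}[1]{{}^{t}#1}

\title[Bloch's conjecture via transposition]{Bloch's conjecture for twisted abelian surfaces via transposition of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch's conjecture predicts that holomorphic two-forms detect the action of a correspondence on the Albanese kernel of a surface. Chen, Li and Zhang proved it for derived equivalences and anti-equivalences of twisted abelian surfaces, by descending to Kummer surfaces and applying the corresponding theorem for K3 surfaces.

We give a short proof of their theorem which uses neither K3 surfaces nor any description of the group of autoequivalences. The isogeny $(x,y)\mapsto(x+y,x-y)$ shows that a correspondence fixing the two-form acts on the Albanese kernel in the same way as its transpose. A symplectic autoequivalence therefore acts as an involution. This involution is unipotent by Kimura's nilpotence theorem, so it is the identity.
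\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bloch's conjecture for Fourier--Mukai transforms}

Let $X$ be a complex abelian surface. Its zero-cycles of degree zero whose sum in $X$ vanishes form the Albanese kernel
\[
\CH_0(X)_{\alb}\subset \CH_0(X).
\]
Mumford \cite{Mum69} showed that the holomorphic two-form makes this group very large. Bloch's conjecture asserts that the two-form nevertheless determines how correspondences act on it.

A \emph{twisted abelian surface} is a pair $(X,\alpha)$, where $\alpha$ is a Brauer class on $X$. An equivalence or anti-equivalence $\Psi$ from $\Db(X,\alpha)$ to $\Db(X',\alpha')$ acts on twisted Chern characters, and thereby gives maps
\[
\Psi^{\CH_0}\colon \CH_0(X)_{\alb}\longrightarrow\CH_0(X')_{\alb},
\qquad
\Psi^{2,0}\colon \rH^{2,0}(X)\longrightarrow \rH^{2,0}(X').
\]
We construct both in \S\ref{sub:kernels}. In this setting the conjecture takes the following form.

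\begin{conjecture}[{\cite[Conjecture 1.1]{CLZ26}, abelian case}]\label{conj}
If $\Psi_1$ and $\Psi_2$ are two equivalences, or two anti-equivalences, from $\Db(X,\alpha)$ to $\Db(X',\alpha')$, then
\[
\Psi_1^{2,0}=\Psi_2^{2,0}\quad\Longleftrightarrow\quad\Psi_1^{\CH_0}=\Psi_2^{\CH_0}.
\]
\end{conjecture}

An (anti-)autoequivalence is \emph{symplectic} or \emph{anti-symplectic} according as it acts on $\rH^{2,0}(X)$ by $\id$ or by $-\id$. The earlier results closest to this paper are the following.
\begin{itemize}
\item On abelian surfaces, symplectic automorphisms were treated by Pawar \cite{Paw17}. Vial \cite{Via20} proved Bloch's conjecture for correspondences that are polynomials in symmetric divisors.
\item On K3 surfaces, Huybrechts \cite{Huy10} showed that the action of an equivalence on the whole cohomology determines its action on the Chow group. Li, Yu and Zhang \cite{LYZ23} built on this to prove the analogue of Conjecture~\ref{conj} for untwisted autoequivalences in Picard number at least three, using generation theorems for orthogonal groups of lattices. Chen and Li \cite{CL26} extended the method to further cases.
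\item Chen, Li and Zhang \cite[Theorem A]{CLZ26} proved Conjecture~\ref{conj}. They use the structure of the autoequivalence group and a twisted McKay correspondence to descend to a twisted Kummer surface. They then remove the twist by a derived Torelli theorem and apply \cite{LYZ23}.
\end{itemize}
Our purpose is to prove the theorem of Chen, Li and Zhang directly. Put $\varepsilon(\Psi)=1$ if $\Psi$ is an equivalence and $\varepsilon(\Psi)=-1$ if it is an anti-equivalence.

\begin{maintheorem}\label{thm:main}
Let $\Psi_1,\Psi_2$ be (anti-)equivalences from $\Db(X,\alpha)$ to $\Db(X',\alpha')$, where $(X,\alpha)$ and $(X',\alpha')$ are twisted abelian surfaces. Then
\begin{equation}\label{eq:main}
\varepsilon(\Psi_1)\Psi_1^{2,0}=\varepsilon(\Psi_2)\Psi_2^{2,0}
\quad\Longleftrightarrow\quad
\Psi_1^{\CH_0}=\Psi_2^{\CH_0}.
\end{equation}
Thus Conjecture~\ref{conj} holds. Moreover, on $\CH_0(X)_{\alb}$,
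\begin{enumerate}[label=\textup{(\roman*)}]
\item symplectic autoequivalences and anti-symplectic anti-autoequivalences act as $\id$;
\item anti-symplectic autoequivalences and symplectic anti-autoequivalences act as $-\id$.
\end{enumerate}
\end{maintheorem}

\subsection{Bloch's conjecture for orthogonal correspondences}

We use only one property of a Fourier--Mukai equivalence: its inverse is given by the dual kernel, up to an even shift. At the level of cycles this leads to the following condition.

\begin{definition}
A correspondence $\Gamma\in\CH^2(X\times X')$ is \emph{orthogonal} if $\Gamma$ and its transpose $\tp\Gamma$ induce mutually inverse maps between $\CH_0(X)_{\alb}$ and $\CH_0(X')_{\alb}$.
\end{definition}

Theorem~\ref{thm:main} is a special case of a statement in which no categories appear.

\begin{maintheorem}\label{thm:orth}
Let $X,X'$ be abelian surfaces and let $\Gamma_1,\Gamma_2\in\CH^2(X\times X')$ be orthogonal. Then $\Gamma_1$ and $\Gamma_2$ agree on $\rH^{2,0}(X)$ if and only if they agree on $\CH_0(X)_{\alb}$.
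\end{maintheorem}

By Kimura's theorem, a self-correspondence of $X$ that fixes the two-form is unipotent on $\CH_0(X)_{\alb}$. It is well known that unipotence suffices for symmetries of finite order; see for instance \cite[Theorem 4.10]{Via20}. Autoequivalences often have infinite order, so something more is needed. The new step is Proposition~\ref{prop:symmetry}, which implies that such a correspondence has the same action as its transpose. If the correspondence is orthogonal, its action therefore has order at most two, and the finite-order argument applies.

\medskip
\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item \textbf{Section~\ref{sec:prelim}} states the classical results that we use and defines $\Psi^{\CH_0}$ and $\Psi^{2,0}$.
\item \textbf{Section~\ref{sec:symmetry}} proves the invariance under transposition and deduces Theorem~\ref{thm:orth}.
\item \textbf{Section~\ref{sec:bloch}} checks that equivalences give orthogonal correspondences, which yields Theorem~\ref{thm:main}.
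\end{itemize}

\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item Varieties are complex, and Chow groups have rational coefficients. Functors are derived, and (anti-)equivalences are exact and $\mathbb C$-linear.
\item $X$ and $X'$ are abelian surfaces, and $p,q$ are the projections of $X\times X'$. A correspondence $Z$ acts by $Z_*z=q_*(p^*z\cdot Z)$.
\item Multiplication by an integer $n$ on an abelian variety is denoted by $n$, the class of a point $x$ by $[x]$, and the diagonal of $X$ by $\Delta$.
\end{itemize}

\section{Preliminaries on correspondences and twisted kernels}\label{sec:prelim}

This section contains only standard material.

\subsection{Cycles on abelian surfaces}

We use four general theorems on cycles.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:weights} \emph{Weights} (\cite{Bea86}; \cite[Theorem 2.19]{DM91}, applied to both projections $X\times X\to X$). For $n\ne0$, both $n_*$ and $n^*$ act on $\CH_0(X)_{\alb}$ as $n^2$. Moreover,
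\[
\CH^2(X\times X)=\bigoplus_{0\le i,j\le4}C_{i,j},
\]
where $(m\times n)^*$ acts on $C_{i,j}$ as $m^in^j$ for all nonzero $m,n\in\ZZ$.
\item\label{F:fourier} \emph{Fourier inversion} (\cite[Theorem 2.2]{Muk81}; \cite[\S2]{DM91}). If $\ell\in\CH^1(\widehat X\times X)$ is the class of the normalized Poincar\'e bundle, then $\exp(\ell)$ is invertible for the composition of correspondences.
\item\label{F:kimura} \emph{Nilpotence} (\cite[Proposition 7.5 and Example 9.1]{Kim05}). Every homologically trivial element of $\CH^2(X\times X)$ is nilpotent under composition.
\item\label{F:mumford} \emph{Mumford's theorem} (\cite{Mum69}; \cite[\S10.2]{Voi03}). If $W\in\CH^2(X\times X')$ and the class $W_*[x]$ is independent of $x\in X$, then $W_*$ vanishes on $\rH^{2,0}(X)$.
\end{enumerate}

We write $Z_{i,j}$ for the component of $Z$ in $C_{i,j}$. Since $n^*$ acts on $\rH^i(X)$ as $n^i$, the cohomology class of $Z_{i,j}$ is the K\"unneth component of the class of $Z$ in $\rH^i(X)\otimes\rH^j(X)$.

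\begin{lemma}\label{lem:action}
Let $Z=\sum_kZ_k$ with $Z_k\in\CH^k(X\times X')$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action $Z_*$ restricts to maps
\[
Z^{\CH_0}\colon\CH_0(X)_{\alb}\to\CH_0(X')_{\alb},\qquad Z^{2,0}\colon\rH^{2,0}(X)\to\rH^{2,0}(X'),
\]
and only $Z_2$ contributes to them.
\item If $Z^{\CH_0}=0$, then $Z^{2,0}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $Z$ has integer coefficients. For $k=1$ and $k=2$, the rule $x\mapsto Z_{k*}([x]-[0])$ gives a morphism from $X$ to $\Pic^0(X')$ and to $\Alb(X')$, respectively. These morphisms preserve the origin, so they are homomorphisms. Hence $Z_1$ kills $\CH_0(X)_{\alb}$, and $Z_2$ maps it into $\CH_0(X')_{\alb}$. The component $Z_0$ kills zero-cycles of degree zero, and $Z_3,Z_4$ kill all zero-cycles for dimension reasons. In cohomology, $Z_k$ sends $\rH^{2,0}(X)$ to $\rH^{k,k-2}(X')$, which is zero unless $k=2$.

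(ii) Put $W=Z_2+((-1)\times1)^*Z_2$. As $[x]+[-x]-2[0]$ lies in the Albanese kernel, $W_*[x]=2Z_{2*}[0]$ for every $x$. By \ref{F:mumford}, $0=W^{2,0}=2Z^{2,0}$.
\end{proof}

\subsection{The actions of a twisted (anti-)equivalence}\label{sub:kernels}

We refer to \cite{Cal00} for twisted sheaves and their derived functors. On a smooth projective surface every Brauer class comes from an Azumaya algebra \cite[\S2]{Gro68}, so there is an $\alpha$-twisted vector bundle $V$ on $X$ of some rank $r>0$. Let $s\in\CH^*(X)$ be the square root of $\ch(V\otimes V^\vee)$ with constant term $r$. It has no term of codimension one, since $c_1(V\otimes V^\vee)=0$. As in \cite{Yos06}, put
\[
\ch_V(F)=\ch(F\otimes V^\vee)/s,\qquad F\in\Db(X,\alpha).
\]
These classes span $\CH^*(X)$, because $\ch_V(G\otimes V)=\ch(G)\,s$ for $G\in\Db(X)$. Choose $V'$ and $s'$ for $(X',\alpha')$ in the same way.

Let $\Phi\colon\Db(X,\alpha)\to\Db(X',\alpha')$ be an equivalence. By \cite[Theorem 1.1]{CS07}, we have $\Phi\simeq q_*(p^*(-)\otimes\cE)$ for some $\cE\in\Db(X\times X',q^*\alpha'-p^*\alpha)$. Put
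\begin{equation}\label{eq:ch}
\ch(\cE)=\frac{\ch(p^*V\otimes\cE\otimes q^*V'^\vee)}{p^*s\cdot q^*s'}\in\CH^*(X\times X').
\end{equation}
In the product $p^*\ch_V(F)\cdot\ch(\cE)$, the factor $p^*\ch(V\otimes V^\vee)$ cancels $p^*s^2$. All Todd classes are trivial, so the ordinary Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:grr}
\ch(\cE)_*\ch_V(F)=q_*\ch(p^*F\otimes\cE\otimes q^*V'^\vee)/s'=\ch_{V'}(\Phi(F)).
\end{equation}

\begin{definition}
Let $\Gamma_\Phi\in\CH^2(X\times X')$ be the codimension-two part of $\ch(\cE)$. Using Lemma~\ref{lem:action}(i), set
\[
\Phi^{\CH_0}=\ch(\cE)^{\CH_0}=\Gamma_\Phi^{\CH_0},\qquad \Phi^{2,0}=\ch(\cE)^{2,0}=\Gamma_\Phi^{2,0}.
\]
\end{definition}

\begin{remark}
These maps are independent of the normalization, and they are the ones considered in \cite{CLZ26}. Indeed, other choices of $V,V'$, or the use of a multiplicative twisted Chern character, change \eqref{eq:ch} by a factor $p^*u\cdot q^*u'$, where $u,u'$ are algebraic classes with constant term $1$. Multiplication by such classes fixes zero-cycles and $(2,0)$-classes. For the cohomological Chern character defined by \textbf{B}-field lifts $B,B'$ of $\alpha,\alpha'$, there is a further factor $\exp(q^*B'-p^*B)$; see \cite[Proposition 1.2]{HS05}. The transform on twisted Mukai lattices thus sends $\exp(B)\sigma$ to $\exp(B')\Phi^{2,0}(\sigma)$ for $\sigma\in\rH^{2,0}(X)$.
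\end{remark}

If $\Psi$ is an anti-equivalence, its composite with the derived dual $\DD$ is an equivalence $\DD\circ\Psi\colon\Db(X,\alpha)\to\Db(X',-\alpha')$, and we set $\Gamma_\Psi=\Gamma_{\DD\circ\Psi}$. The dual acts as $(-1)^k$ on $\CH^k$ and on $\rH^{2k}$. It therefore fixes zero-cycles and changes the sign of two-forms. So for equivalences and anti-equivalences alike, the two actions are
\begin{equation}\label{eq:signs}
\Psi^{\CH_0}=\Gamma_\Psi^{\CH_0},\qquad \Psi^{2,0}=\varepsilon(\Psi)\,\Gamma_\Psi^{2,0}.
\end{equation}

\section{Symmetry of homologically trivial correspondences}\label{sec:symmetry}

Homologically trivial cycles in $C_{2,2}$ are expected to vanish. In this section we prove the weaker statement that they equal their own transposes, and show that it suffices for Theorem~\ref{thm:orth}.

\subsection{Invariance under transposition}

In the two adjacent weights the expected vanishing is classical, being part of the theory of Picard and Albanese motives \cite[\S4]{Sch94}. We include a proof.

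\begin{lemma}\label{lem:odd}
A homologically trivial cycle $Z$ in $C_{3,1}$ or in $C_{1,3}$ is zero.
\end{lemma}

\begin{proof}
After transposing, we may assume $Z\in C_{3,1}$. On $\widehat X\times X\times X$ put $W_k=p_{12}^*\ell^k\cdot p_{23}^*Z$, so that $Z\circ\ell^k=p_{13*}W_k$. The isogeny $f=1\times2\times1$ has degree $2^4$ and satisfies $p_{13}\circ f=p_{13}$ and $f^*W_k=2^{k+3}W_k$. Hence
\[
2^4\,p_{13*}W_k=p_{13*}f_*f^*W_k=2^{k+3}\,p_{13*}W_k,
\]
and $Z\circ\ell^k=0$ for $k\neq1$.

The remaining term $Z\circ\ell$ is a homologically trivial divisor class on $\widehat X\times X$. It lies in $\Pic^0(\widehat X\times X)\otimes\QQ$, so $(-1)^*$ changes its sign. On the other hand $(-1)^*$ fixes it, because $(-1)\times1\times(-1)$ changes the sign of both factors of $W_1$. Thus $Z\circ\ell=0$ as well. We obtain $Z\circ\exp(\ell)=0$, and \ref{F:fourier} gives $Z=0$.
\end{proof}

We now apply an endomorphism of $X\times X$ that mixes the two factors. The action of such non-scalar endomorphisms on Beauville's decomposition is studied in general by Moonen \cite{Moo16}; here a single one is enough.

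\begin{proposition}\label{prop:symmetry}
If $N\in C_{2,2}$ is homologically trivial, then $\tp N=N$.
\end{proposition}

\begin{proof}
Consider the endomorphisms
\[
\mu(x,y)=(x+y,x-y),\qquad \tau(x,y)=(y,x),\qquad \iota(x,y)=(x,-y)
\]
of $X\times X$. They satisfy $\tau\circ\mu=\mu\circ\iota$ and $\mu\circ\mu=2\times2$.

As $\mu$ commutes with $2\times2$, we have $(2\times2)^*\mu^*N=2^4\mu^*N$. Hence $\mu^*N$ has components only in the spaces $C_{i,j}$ with $i+j=4$. All these components are homologically trivial, so Lemma~\ref{lem:odd} gives
\[
\mu^*N\in C_{4,0}\oplus C_{2,2}\oplus C_{0,4}.
\]
On this sum $\iota^*$ is the identity. Therefore
\[
\mu^*\tau^*N=\iota^*\mu^*N=\mu^*N.
\]
Since $\mu$ is an isogeny, $\mu^*$ is injective, and $\tp N=\tau^*N=N$.
\end{proof}

\begin{corollary}\label{cor:symmetry}
Let $Z\in\CH^2(X\times X)$ satisfy $Z^{2,0}=0$. Then $Z^{\CH_0}$ is nilpotent and equal to $(\tp Z)^{\CH_0}$.
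\end{corollary}

\begin{proof}
For any correspondence $W$ we have $((m\times n)^*W)_*=n^*\circ W_*\circ m_*$. For $W\in C_{i,j}$, this and \ref{F:weights} give $m^in^j\,W^{\CH_0}=m^2n^2\,W^{\CH_0}$. Thus only the components $Z_{2,2}$ and $(\tp Z)_{2,2}=\tp(Z_{2,2})$ contribute to $Z^{\CH_0}$ and $(\tp Z)^{\CH_0}$.

Let $\zeta\in\rH^2(X,\QQ)\otimes\rH^2(X,\QQ)$ be the class of $Z_{2,2}$. It has Hodge type $(2,2)$. Its component in $\rH^{0,2}\otimes\rH^{2,0}$ vanishes because $Z^{2,0}=0$, and so does the conjugate component. Hence $\zeta\in\rH^{1,1}\otimes\rH^{1,1}$. Write $\zeta=\sum_k a_k\otimes b_k$ with rational classes $a_k,b_k$ and as few terms as possible. Then each $a_k$ and each $b_k$ is the contraction of $\zeta$ with a linear form, so it has type $(1,1)$. By the Lefschetz $(1,1)$-theorem, $a_k$ and $b_k$ are the classes of $\QQ$-divisors $A_k$ and $B_k$. Averaging over $\pm1$ makes these divisors symmetric, so that $n^*$ multiplies them by $n^2$. The cycle
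\[
N=Z_{2,2}-\sum_kA_k\times B_k
\]
then lies in $C_{2,2}$ and is homologically trivial.

The correspondences $A_k\times B_k$ and $B_k\times A_k$ kill zero-cycles. Hence $Z^{\CH_0}=N^{\CH_0}$ and $(\tp Z)^{\CH_0}=(\tp N)^{\CH_0}$. These maps are equal by Proposition~\ref{prop:symmetry} and nilpotent by \ref{F:kimura}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orth}: a unipotent involution}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
If $\Gamma_1^{\CH_0}=\Gamma_2^{\CH_0}$, then $\Gamma_1^{2,0}=\Gamma_2^{2,0}$ by Lemma~\ref{lem:action}(ii).

Conversely, assume $\Gamma_1^{2,0}=\Gamma_2^{2,0}$. The correspondence $\Gamma=\tp\Gamma_1\circ\Gamma_2$ is orthogonal, and
\[
\Gamma^{2,0}=(\tp\Gamma_1\circ\Gamma_1)^{2,0}=\id,
\]
where the last equality is Lemma~\ref{lem:action}(ii) for $\tp\Gamma_1\circ\Gamma_1-\Delta$. By Corollary~\ref{cor:symmetry} applied to $\Gamma-\Delta$, there is a nilpotent endomorphism $\nu$ of $\CH_0(X)_{\alb}$ such that
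\[
\Gamma^{\CH_0}=(\tp\Gamma)^{\CH_0}=\id+\nu.
\]
Orthogonality now reads $(\id+\nu)^2=\id$, that is, $\nu\,(2\,\id+\nu)=0$. The second factor is invertible because $\nu$ is nilpotent. Hence $\nu=0$, and $(\Gamma_1^{\CH_0})^{-1}\circ\Gamma_2^{\CH_0}=\Gamma^{\CH_0}=\id$.
\end{proof}

\section{Bloch's conjecture for twisted (anti-)equivalences}\label{sec:bloch}

\subsection{Orthogonality of Fourier--Mukai kernels}

The next lemma is a weak form of a result of Fu and Vial on transcendental motives \cite[\S1.2]{FV21}, which refines work of Huybrechts \cite{Huy19}. The form we need follows directly from Riemann--Roch.

\begin{lemma}\label{lem:orth}
For every (anti-)equivalence $\Psi$ between twisted abelian surfaces, the correspondence $\Gamma_\Psi$ is orthogonal.
\end{lemma}

\begin{proof}
By the definition of $\Gamma_\Psi$, it suffices to treat an equivalence $\Phi\colon\Db(X,\alpha)\to\Db(X',\alpha')$. Let $\cE$ be its kernel. The relative canonical bundle of $q$ is trivial, so Grothendieck duality shows that the right adjoint of $\Phi$, which is its inverse, is
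\[
G\longmapsto p_*(q^*G\otimes\cE^\vee[2]).
\]
Let $\Theta\in\CH^*(X'\times X)$ be the class \eqref{eq:ch} formed from this kernel. Then
\[
\tp\Theta=\frac{\ch\bigl((p^*V\otimes\cE\otimes q^*V'^\vee)^\vee\bigr)}{p^*s\cdot q^*s'}.
\]
Dualizing changes only the terms of odd codimension in a Chern character, and the denominator has no such terms. So the codimension-two part of $\Theta$ is $\tp\Gamma_\Phi$.

Apply \eqref{eq:grr} to $\Phi$ and to $\Phi^{-1}$. Since twisted Chern characters span the Chow groups, $\ch(\cE)_*$ and $\Theta_*$ are mutually inverse maps between $\CH^*(X)$ and $\CH^*(X')$. By Lemma~\ref{lem:action}(i), their restrictions to the Albanese kernels are $\Gamma_\Phi^{\CH_0}$ and $(\tp\Gamma_\Phi)^{\CH_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: from correspondences to functors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:orth}, Theorem~\ref{thm:orth} applies to $\Gamma_{\Psi_1}$ and $\Gamma_{\Psi_2}$. In view of \eqref{eq:signs}, its conclusion is \eqref{eq:main}.

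Now let $\Psi$ be an (anti-)autoequivalence with $\Psi^{2,0}=\delta\,\id$, where $\delta=\pm1$. The orthogonal correspondences $\Gamma_\Psi$ and $\varepsilon(\Psi)\delta\,\Delta$ agree on $\rH^{2,0}(X)$ by \eqref{eq:signs}. Theorem~\ref{thm:orth} gives
\[
\Psi^{\CH_0}=\varepsilon(\Psi)\delta\,\id,
\]
which proves (i) and (ii).
\end{proof}

\end{document}
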